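\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A mass criterion for the Sobolev trace constant]{A mass criterion for the critical Sobolev trace constant and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sobolev trace embedding, critical exponent, $p$-Laplacian, Green function}

\begin{abstract}
Fern\'andez Bonder and Saintier showed that, for $p<(N+1)/2$, a ``good point'' on the boundary of a domain puts the critical Sobolev trace constant strictly below that of the half-space. We extend their theorem to all $1<p<N$. For $p\le (N+1)/2$ the strict inequality holds in every bounded Lipschitz domain. For $p>(N+1)/2$, a point is good if the mass of the Neumann Green function is positive there, or if the mass vanishes and the mean curvature is \emph{negative}. We prove that this condition is optimal among all concentrating test functions, except possibly where both quantities vanish.

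For $p$ slightly above $(N+1)/2$, we show that a dilate of a given smooth domain has an extremal if and only if it has a good point, and we compute the critical dilation asymptotically. We also show that, for each $p>(N+1)/2$, this equivalence fails in some domain.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Aubin \cite{Aubin}, comparison of best Sobolev constants has been the standard way to recover compactness in variational problems with critical growth. When the nonlinearity acts on the boundary, the relevant constant is that of the trace inequality; see \cite{AY,Escobar,BR,FBS,LZ}.

Let $N\ge2$, $1<p<N$, $p_*=p(N-1)/(N-p)$, and let $\Omega\subset\R^N$ be a bounded domain. Unless we say otherwise, $\Omega$ is smooth and $h\in C^1(\overline\Omega)$. We always assume that
$$
\E(u):=\int_\Omega|\nabla u|^p+h|u|^p\,dx\ge c\|u\|^p_{W^{1,p}(\Omega)}
$$
for some $c>0$, and we study
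\begin{equation}\label{lambda}
\lambda:=\inf_{W^{1,p}(\Omega)\setminus W^{1,p}_0(\Omega)}Q,\qquad Q(u):=\frac{\E(u)}{\|u\|_{L^{p_*}(\p\Omega)}^p}.
\end{equation}
For $h\equiv1$ this is the Sobolev trace constant $S_p(\Omega)$. Let $K_p$ be the best constant in the half-space inequality $\|u\|^p_{L^{p_*}(\p\R^N_+)}\le K_p\|\nabla u\|^p_{L^p(\R^N_+)}$. Scaling gives $\lambda\le K_p^{-1}$, and \eqref{lambda} has an extremal as soon as
\begin{equation}\label{strict}
\lambda<K_p^{-1}.
\end{equation}

For $p=2$, Adimurthi and Yadava \cite{AY} derived \eqref{strict} from the positivity of the mean curvature $H$ at a boundary point. (Here $H$ is the average of the principal curvatures, so $H=1$ for the unit ball.) Fern\'andez Bonder and Rossi \cite{BR} obtained it for every $p$ in small domains. The main theorem of Fern\'andez Bonder and Saintier \cite{FBS} gives \eqref{strict} for $1<p<(N+1)/2$ if there is a ``good point''. The basic example is a point with $H>0$ near which $\Omega$ lies on one side of its tangent plane. For $h\equiv1$, Nazarov and Reznikov \cite{NR} proved that an extremal exists in every bounded $C^2$ domain when $1<p<(N+1)/2+\beta$, for some $\beta=\beta(\Omega)>0$.

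Our main purpose is to find what a good point is in the whole remaining range. Set
$$
p_0=\frac{N+1}2,\qquad \alpha=\frac{N-p}{p-1},
$$
so that $p_0<p<N$ means $0<\alpha<1$. The answer involves a global quantity.

\begin{prop}\label{mass}
Let $p_0<p<N$ and $x\in\p\Omega$. There is a unique positive weak solution $G_x\in C^1(\overline\Omega\setminus\{x\})$ of
\begin{equation}\label{green}
-\Delta_pG+hG^{p-1}=0\ \text{ in }\Omega,\qquad \p_\nu G=0\ \text{ on }\p\Omega\setminus\{x\}
\end{equation}
with $|\xi-x|^\alpha G_x(\xi)\to1$ as $\xi\to x$. The \emph{mass}
$$
m(x)=m_h(x):=\lim_{\xi\to x}\big(G_x(\xi)-|\xi-x|^{-\alpha}\big)
$$
exists, is finite, and is continuous in $x$.

For constant potentials $h\equiv s>0$, the mass $m_s(x)$ is continuous in $(s,x)$, strictly decreasing in $s$, and tends to $+\infty$ as $s\to0$. It is negative for $s\ge\bar s$, where $\bar s$ can be taken uniform in $x$ and depends only on $N$, $p$ and the shape of $\Omega$ near $x$.
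\end{prop}

For $p_0<p<N$, we call $x\in\p\Omega$ a \emph{good point} if
$$
m(x)>0,\qquad\text{or}\qquad m(x)=0\ \text{ and }\ H(x)<0 .
$$
A sequence $u_k$ \emph{concentrates at $x$} if $\|u_k\|_{L^{p_*}(\p\Omega)}=1$ and $|u_k|^{p_*}dS\rightharpoonup\delta_x$. Our main result is the following.

\begin{thm}\label{main}
{\rm(i)} Let $1<p\le p_0$. Then $\lambda<K_p^{-1}$ for every bounded Lipschitz domain and every coercive potential $h\in L^\infty(\Omega)$.

{\rm(ii)} Let $p_0<p<N$. If there is a good point, then $\lambda<K_p^{-1}$. More precisely, let $x\in\p\Omega$ with $(m(x),H(x))\ne(0,0)$. There is a sequence concentrating at $x$ with $Q(u_k)<K_p^{-1}$ for all $k$ if and only if $x$ belongs to the closure of the set of good points.
\end{thm}

\begin{coro}\label{exist}
The infimum \eqref{lambda} is attained if $p\le p_0$ and $\Omega$ is of class $C^1$, and also if $p_0<p<N$ and there is a good point.
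\end{coro}

Behind part (ii) is the fact that the best function concentrated near $x$ at scale $\e$ satisfies
\begin{equation}\label{expansion}
K_pQ=1-c_1m(x)\e^\alpha+c_2H(x)\e+o\big(|m(x)|\e^\alpha+\e\big),
\end{equation}
where, with $\omega_{N-1}=|S^{N-1}|$,
$$
c_1=\frac{(p-1)\omega_{N-1}}{2b},\qquad c_2=\frac{(N-p)(p-1)}{2p-N-1},\qquad b=\int_{\R^{N-1}}\frac{dy}{(1+|y|^2)^{\frac{N+\alpha}2}} .
$$
The coefficient $c_2$ is given by the same formula as in \cite{FBS}. It changes sign at $p_0$, which is why negative curvature becomes the favourable one.

Is a good point also necessary for \eqref{strict}? We examine this question for $h\equiv1$ on the dilates $R\Omega$. By Proposition \ref{mass} and scaling, there is a unique $R_0=R_0(p,\Omega)$ such that the maximum of the mass of $R\Omega$ is positive for $R<R_0$, zero for $R=R_0$, and negative for $R>R_0$. In general the answer is no.

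\begin{thm}\label{dilate}
Let $p_0<p<N$. There is $R_*\in[R_0,\infty)$ such that $S_p(R\Omega)<K_p^{-1}$ exactly when $R<R_*$. If $R_0<R_*$, then $S_p(R\Omega)$ is attained exactly when $R\le R_*$. For every $N$ and $p$ as above, there is a smooth bounded domain with $R_0<R_*$.
\end{thm}

Near $p_0$, on the other hand, the answer is yes for every domain. Let $G_\infty$ be the positive solution of $\Delta_{p_0}G=G^{p_0-1}$ in $\R^N\setminus\{0\}$ that vanishes at infinity and satisfies $|z|G_\infty(z)\to1$ at the origin. We shall see that it exists, is unique, and that
$$
a_N:=\lim_{z\to0}\big(|z|^{-1}-G_\infty(z)\big)\in(0,\infty).
$$
For instance, $G_\infty=e^{-|z|}/|z|$ and $a_3=1$ when $N=3$.

\begin{thm}\label{iff}
For every smooth bounded domain $\Omega$ there is $\delta_0>0$ such that, for $p_0<p<p_0+\delta_0$ and all $R>0$, the following are equivalent:
\begin{itemize}
\item[(a)] $R<R_0(p,\Omega)$;
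\item[(b)] $R\Omega$ has a good point;
\item[(c)] $S_p(R\Omega)<K_p^{-1}$;
\item[(d)] $S_p(R\Omega)$ is attained.
\end{itemize}
Moreover,
\begin{equation}\label{R0}
\lim_{p\downarrow p_0}(2p-N-1)R_0(p,\Omega)=\frac{\omega_{N-2}}{a_N\,\omega_{N-1}}\max_{\p\Omega}H .
\end{equation}
\end{thm}

In particular, the largest admissible $\beta(R\Omega)$ in the theorem of \cite{NR} is asymptotic, as $R\to\infty$, to the right-hand side of \eqref{R0} divided by $2R$. We do not settle the degenerate case $m(x)=H(x)=0$ of Theorem \ref{main}, nor whether $R_0=R_*$ for a given domain, such as the ball, when $p$ is far from $p_0$.

The use of a mass in low dimensions goes back to Schoen \cite{Schoen}. Druet \cite{Druet} proved that it characterizes the existence of minimizers in the three-dimensional Brezis--Nirenberg problem. The work closest to ours is that of Angeloni and Esposito \cite{AE} on the Dirichlet Brezis--Nirenberg problem for the $p$-Laplacian with $2\le p<N<2p$. They show that positive mass is sufficient, and that it is necessary under a non-attainment hypothesis. Their proof uses pointwise blow-up estimates and Pohozaev identities. We instead write the energy in Picone form \cite{AH,PTT} with respect to $G_x$, and control its tail by the trace deficit through a Campanato-type iteration. This reaches the second term of \eqref{expansion} and applies to functions that solve no equation. It does not use the stability theorem for the trace inequality of \cite{MZZ}.

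\subsection*{Organization of the paper}
Section 2 derives Corollary \ref{exist} and Theorem \ref{dilate} from Proposition \ref{mass} and Theorem \ref{main}, which are proved in Section 3. Theorem \ref{iff} needs the estimates of Section 3 and is proved in Section 4. From now on we write $S=K_p^{-1}$, and $\|\cdot\|_*$ denotes the $L^{p_*}$ norm on the boundary.

\section{Applications of Theorem \ref{main}}

\subsection{Proof of Corollary \ref{exist}}\label{cc}
Let $\|u_k\|_*=1$ and $u_k\rightharpoonup u$ in $W^{1,p}(\Omega)$. By the concentration-compactness principle \cite{Lions,BR}, along a subsequence,
$$
|u_k|^{p_*}dS\rightharpoonup|u|^{p_*}dS+\sum_i\nu_i\delta_{x_i},\qquad
|\nabla u_k|^pdx\rightharpoonup\mu\ge|\nabla u|^pdx+S\sum_i\nu_i^{p/p_*}\delta_{x_i}.
$$
This holds in $C^1$ domains, since their boundaries are locally flattened by maps with bi-Lipschitz constant arbitrarily close to $1$. Hence
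\begin{equation}\label{CC}
\liminf\E(u_k)\ge\E(u)+S\sum_i\nu_i^{p/p_*},\qquad \|u\|_*^{p_*}+\sum_i\nu_i=1 .
\end{equation}
Suppose that $u_k$ is minimizing. Since $p/p_*<1$ and $\lambda\le S$, either $\|u\|_*=1$ and $u$ is an extremal, or $u_k$ concentrates at a point and $\lambda=S$. Theorem \ref{main} excludes the second case. \qed

\smallskip
We record another consequence of \eqref{CC}. If $\E(u_k)\le S$, then $u=0$ if and only if the subsequence concentrates at a point $x$, and in that case $\mu=S\delta_x$.

\subsection{Proof of Theorem \ref{dilate}}
Write $Q_s$ and $\lambda(s)$ for the quotient and its infimum on $\Omega$ with $h\equiv s$. For $s=R^p$ we have $S_p(R\Omega)=\lambda(s)$, and the mass of $R\Omega$ at $Rx$ is $R^{-\alpha}m_s(x)$. Put $s_0=R_0^p$ and $s_*=R_*^p=\sup\{s:\lambda(s)<S\}$. Theorem \ref{main} gives $s_*\ge s_0$. It also shows that
\begin{equation}\label{noconc}
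\text{if $s_1>s_0$, no sequence with $Q_{s_1}(u_k)<S$ concentrates at a point.}
\end{equation}

If $s_*=\infty$, choose $u_k$ with $\|u_k\|_*=1$ and $Q_k(u_k)<S$. Then $u_k\rightharpoonup0$, so a subsequence concentrates, contrary to \eqref{noconc}. Thus $s_*<\infty$. The function $\lambda(s)$ is nondecreasing and concave, hence continuous, so $\lambda(s)<S$ exactly when $s<s_*$. For such $s$ there is an extremal. For $s>s_*$ there is none, since it would satisfy $Q_{s_*}<S$.

Suppose $s_0<s_*$. Choose $s_0<s_1\le s_k\uparrow s_*$ and normalized $u_k$ with $Q_{s_k}(u_k)<S$. This sequence is minimizing for $\lambda(s_*)$, and no subsequence concentrates, by \eqref{noconc}. So $\lambda(s_*)$ is attained.

Finally, let $\Omega$ be the ball of radius $2$ minus finitely many disjoint closed balls contained in the concentric unit ball. By Proposition \ref{mass} there is $\bar s$, independent of the holes, such that $m_s<0$ on the outer sphere for $s\ge\bar s$. The total area of the holes can be made arbitrarily large, so we can arrange that $Q_{\bar s}(1)<S$. Then $s_*>\bar s$. Since $\lambda(s_*)=S$, there is no good point for $h\equiv s_*$. But $H<0$ on the holes, so $m_{s_*}<0$ there too. Hence $\max m_{s_*}<0$, that is, $s_0<s_*$. \qed

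\section{Proof of Theorem \ref{main}}

We write $z=(y,t)\in\R^N_+$, $r=|z|$, $\theta=z/r$, and
$$
\Gamma(z)=r^{-\alpha},\qquad U(z)=\Gamma(z+e_N).
$$
We will often use that $(\alpha+1)(p-1)=N-1$ and $(\alpha+1)p=\alpha p_*=N+\alpha$. Both functions are $p$-harmonic, and
\begin{equation}\label{U}
-|\nabla U|^{p-2}\p_tU=\alpha^{p-1}U^{p_*-1}\ \text{ on }\{t=0\},\quad \|U\|_*^{p_*}=b,\quad \int_{\R^N_+}|\nabla U|^p=\alpha^{p-1}b .
\end{equation}
We rely on the following known results.

\begin{itemize}
\item The extremals for $K_p$ in $\dot W^{1,p}(\R^N_+)$ are the multiples of the dilates and tangential translates of $U$ \cite{Nazaret,MN}. In particular $S=\alpha^{p-1}b^{1-p/p_*}$. Normalized minimizing sequences are relatively compact up to these dilations and translations \cite{Lions}.
\item Nonnegative solutions of $\Delta_pu=hu^{p-1}$ satisfy Harnack's inequality \cite{Serrin}. By reflection, it holds up to a boundary on which $\p_\nu u=0$. Bounded solutions satisfy local $C^{1,\gamma}$ estimates, up to a boundary on which $|\nabla u|^{p-2}\p_\nu u$ is a H\"older function of $u$ \cite{Lieberman}. The constants are locally uniform in $p$.
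\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
After a rigid motion, $0\in\p\Omega$ and $\Omega$ lies in a ball of radius $\rho$ centred at $\rho e_N$. Let $u_\e=\Gamma(\cdot+\e e_N)$, and define $\varphi(\e)$ by
$$
I(\e):=\int_\Omega|z+\e e_N|^{-N-\alpha}dz=\frac b\alpha\,\varphi(\e)^{-\alpha}.
$$
For the half-space one would have $\varphi(\e)=\e$. An interior cone at $0$ gives $I\ge c\e^{-\alpha}$, so $\varphi(0^+)=0$. Let $\kappa(\e)=\e$ if $\alpha>1$, and $\kappa(\e)=\e\ln(1/\e)$ if $\alpha=1$. Since $\Omega$ misses $\{0<t<|y|^2/2\rho\}$,
$$
\frac b\alpha\e^{-\alpha}-I(\e)\ge c\int_\e^\rho r^{-\alpha}dr,\qquad\text{and so}\qquad \varphi(\e)\ge\e(1+c\kappa(\e))
$$
for small $\e$. On the other hand $\int_\Omega u_\e^p\le C\int_\e^Cr^{p-\alpha-1}dr=o(\kappa I)$, so $\E(u_\e)=\alpha^pI(1+o(\kappa))$. By the divergence theorem,
$$
\|u_\e\|_*^{p_*}\ge-\int_{\p\Omega}|z+\e e_N|^{-N-\alpha}\nu_N\,dS=-I'(\e)=b\varphi^{-1-\alpha}\varphi'>0 .
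$$
Thus $S\|u_\e\|_*^p\ge\alpha^pI\,(\varphi')^{p/p_*}$. If $\lambda\ge S$, then $\varphi'\le1+o(\kappa)$. Integrating gives $\varphi(\e)\le\e(1+o(\kappa(\e)))$, a contradiction.
\end{proof}

In the rest of the paper $0<\alpha<1$, and $\sigma=\alpha/4$. With Theorem \ref{iff} in mind, we let the data vary in either of two families.
\begin{itemize}
\item[(I)] The exponent and the domain are fixed, and the potential ranges over a compact segment of coercive potentials $h+s$. We put $\ell=1$.
\item[(II)] The potential is $1$, $p_0<p\le p_0+\frac14$, and the domain is the dilate of a fixed domain by a factor $R\ge\max\{1,c_0/(1-\alpha)\}$, where $c_0>0$ is fixed. We put $\ell=1/R$.
\end{itemize}
Only (I) is needed for Theorem \ref{main}. In this section $\Omega$ denotes the current domain, and constants are uniform over the family and over $x\in\p\Omega$. In both families $\ell\le C(1-\alpha)$ and $\|u\|_{W^{1,p}}^p+\|u\|_*^p\le C\E(u)$.

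We use Fermi coordinates $\Phi=\Phi_x$ at $x\in\p\Omega$: $y$ are normal coordinates on $\p\Omega$ along the principal directions, and $t$ is the distance to $\p\Omega$. Let $B_\rho=\Phi(\{r<\rho,\ t>0\})$ for $\rho\le r_0$, with $r_0$ small. If $g_0$ is the flat metric and $\kappa_i$ are the principal curvatures at $x$, the metric satisfies $g_{iN}=\delta_{iN}$, $|\p g|\le C\ell$ and
$$
g=g_0+g_1+O(r^2),\qquad g_1=-2t\,\mathrm{diag}(\kappa_1,\dots,\kappa_{N-1},0).
$$
The Neumann condition reads $\p_tu=0$, and $|\Phi(z)-x|^{-\alpha}=\Gamma(z)+O(r^{1-\alpha})$. We denote the flux field by
$$
J[G,g]=\sqrt{\det g}\,|\nabla G|_g^{p-2}g^{-1}\nabla G,\qquad J_0=J[\Gamma,g_0]=-\alpha^{p-1}r^{1-N}\theta .
$$

Let $T(\xi,\eta)=|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta$ and $V(\xi)=|\xi|^{(p-2)/2}\xi$. Then
\begin{equation}\label{T}
\begin{gathered}
T(\xi,\eta)\asymp(|\xi|+|\eta|)^{p-2}|\eta|^2\asymp|V(\xi+\eta)-V(\xi)|^2,\\
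|\xi||\p_\xi T|+|\eta||\p_\eta T|\le CT .
\end{gathered}
\end{equation}
The first line is standard. The second follows from Taylor's formula if $|\eta|\le|\xi|/2$; otherwise all terms are $O(|\eta|^p)$. For $G>0$ and $u=Gf\ge0$, Picone's identity is
\begin{equation}\label{picone}
\cP(u,G):=|\nabla u|^p-|\nabla G|^{p-2}\nabla G\cdot\nabla(Gf^p)=T(f\nabla G,G\nabla f)\ge0 .
\end{equation}

As in \cite{DS}, it yields a comparison principle. \emph{If $W_1,W_2\in C^1(\overline\Omega\setminus\{x\})$ are a positive subsolution and a positive supersolution of \eqref{green}, and $W_1/W_2\to1$ at $x$, then $W_1\le W_2$.} Indeed, let $W=(1+\eta)W_2$ with $\eta>0$. The function $\phi=(W_1^p-W^p)_+$ vanishes near $x$. Testing with $\phi/W_1^{p-1}$ and $\phi/W^{p-1}$ and subtracting gives $\int_{\{W_1>W\}}\cP(W_1,W)+\cP(W,W_1)\le0$. So $(W_1/W-1)_+$ is constant, and hence zero.

We write $w=O_j(r^\beta)$ if $\rho^{-\beta}w(\rho\,\cdot)$ is bounded in $C^{j,\gamma}(\{\frac12\le r\le2,\ t\ge0\})$ for small $\rho$.

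\begin{Step}\label{s1}
The function $G=G_x$ exists, is bounded by $C$ outside $B_{r_0}$, and satisfies
\begin{equation}\label{Gexp}
G\circ\Phi=\Gamma+m+\Gamma_1+O_2(r^{1-\alpha+\sigma}),\qquad |m|\le C .
\end{equation}
Here $\Gamma_1$ is homogeneous of degree $1-\alpha$, and the field $J_1=\frac d{ds}J[\Gamma+s\Gamma_1,g_0+sg_1]\big|_{s=0}$ is divergence free and tangent to $\{t=0\}$. On the unit half-sphere, $\Gamma_1$ differs by $O(\ell)$ in $C^3$ from its mean value, which is
\begin{equation}\label{mean}
\overline\Gamma_1=-\frac{2\alpha(N+1-p)}{N+1}\,\frac{\omega_{N-2}}{\omega_{N-1}}\,\frac{H(x)}{2p-N-1}=O(1).
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{s1}]
\emph{Barriers.} For $F\ge0$ let $W_F(r)=\alpha\int_r^{r_0}F(s)^{1/(p-1)}s^{-\alpha-1}ds$. This function satisfies the Neumann condition, and in the metric $g$,
\begin{equation}\label{barrier}
-\Delta_pW_F=\alpha^{p-1}r^{1-N}\big(|\nabla r|_g^pF'+O(\ell)F\big).
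\end{equation}
Let $F_a=e^{A\ell r}(a+Ar^p)$ for $0<a\le1$, and $F_-=e^{-A\ell r-Ar^p}$. Given $C_0$, taking $A$ large and then $r_0$ small gives
$$
-\Delta_pW_{F_a}\ge C_0\Gamma^{p-1},\qquad -\Delta_pW_{F_-}\le-C_0\Gamma^{p-1}.
$$
Direct integration, using $\ell\le C(1-\alpha)$ for the last bound, shows that
\begin{gather*}
a^{\frac1{p-1}}(\Gamma-r_0^{-\alpha})\le W_{F_a}\le C\big(a^{\frac1{p-1}}\Gamma+1\big),\\
W_{F_-}\le\Gamma,\qquad |W_{F_1}-\Gamma|+|W_{F_-}-\Gamma|\le C .
\end{gather*}

\emph{Existence.} Let $G^\rho\ge0$ minimize $\E$ among functions equal to $\rho^{-\alpha}$ on $B_\rho$. It is continuous and positive, and solves \eqref{green} outside $\overline{B_\rho}$. Extend $\Gamma$ by $r_0^{-\alpha}$ outside $B_{r_0}$, and let $M=\max_{\overline\Omega\setminus B_\rho}G^\rho/\Gamma\ge1$. We claim that $M\le C$ for small $\rho$.

The function $v=G^\rho/M$ satisfies $|\Delta_pv|\le\|h\|_\infty\Gamma^{p-1}$. Comparison with $W_{F_a}+r_0^{-\alpha}$, where $a=M^{1-p}$, gives $v\le C(\Gamma/M+1)$ outside $B_\rho$. Suppose that $d=\max\{\rho,M^{-1/\alpha}\}$ is small. Then $v\le C$ outside $B_d$, and the point where $v=\Gamma$ lies at distance at least $c$ from $x$. Let $\chi$ be a cut-off vanishing on $B_{2d}$ and equal to $1$ outside $B_{3d}$. Harnack's inequality gives $\|\chi v\|_{L^p}\ge c$. Testing the equation with $\chi^pv$ and using Caccioppoli's inequality, we find
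$$
c\le\E(\chi v)\le C\int_{B_{3d}\setminus B_{2d}}|\nabla v|^p+d^{-p}v^p\le Cd^{N-p}.
$$
So $d$ cannot be small, which proves the claim.

Now $|\Delta_pG^\rho|\le C\Gamma^{p-1}$. After increasing $C_0$ and decreasing $r_0$, comparison gives $W_{F_-}\le G^\rho\le W_{F_1}+C$ in $B_{r_0}\setminus B_\rho$. Letting $\rho\to0$, we obtain a positive solution $G$, bounded by $C$ outside $B_{r_0}$, with $|G-\Gamma|\le C$ in $B_{r_0}$.

On a fixed half-annulus, $\rho^\alpha G(\rho\,\cdot)$ is bounded in $C^{1,\gamma}$ and within $C\rho^\alpha$ of $\Gamma$. For small $\rho$ its gradient is therefore close to $\nabla\Gamma$, and the equation is uniformly elliptic. Schauder estimates, applied to this function and then to its difference with $\Gamma$, give $v:=G-\Gamma=O_2(1)$.

\emph{The term $\Gamma_1$.} The linearization of the flat $p$-Laplacian at $\Gamma$ is $r^{-2}|\nabla\Gamma|^{p-2}\cL$, where
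$$
\cL=(p-1)\,r\p_r(r\p_r+\alpha)+\Delta_\theta .
$$
The equation $\operatorname{div}J_1=0$ has the form $\cL\Gamma_1=r^{1-\alpha}\phi(\theta)$, with $\phi$ smooth and linear in the $\kappa_i$. On the half-sphere it becomes $(\Delta_\theta+2p-N-1)\Gamma_1=\phi$, with the Neumann condition. The first two Neumann eigenvalues are $0$ and $N-1$, and $0<2p-N-1<N-1$. So there is a unique solution, and $\Gamma_1-\overline\Gamma_1=O(\ell)$ on the half-sphere.

The flux of $J_1$ through the half-sphere of radius $r$ is both constant and proportional to $r$, so it vanishes. On $r=1$,
$$
\frac{J_1\cdot\theta}{J_0\cdot\theta}=-(N-1)H\theta_N+p\,\theta_N\sum_i\kappa_i\theta_i^2-\frac{2p-N-1}\alpha\,\Gamma_1 .
$$
The integrals of $\theta_N$ and $\theta_N\theta_i^2$ over the half-sphere are $\omega_{N-2}/(N-1)$ and $\omega_{N-2}/(N^2-1)$. This gives \eqref{mean}.

\emph{The expansion.} We use the following linear fact. If $w$ is bounded, $\p_tw=0$ on $\{t=0\}$, and $\cL w=O_0(r^\beta)$ with $0<\beta<1$, then $w=\text{const}+O_2(r^\beta)$. To see it, put $s=\ln r$. The spherical mean $\bar w$ is bounded and solves $\bar w''+\alpha\bar w'=O(e^{\beta s})$, so $\bar w=\text{const}+O(e^{\beta s})$. Where it is positive, $n(s)=\|w-\bar w\|_{L^2(d\theta)}$ satisfies
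$$
(p-1)(n''+\alpha n')-(N-1)n\ge-Ce^{\beta s}.
$$
Since $(p-1)\beta(\beta+\alpha)<N-1$, the maximum principle gives $n\le Ce^{\beta s}+\eta e^{-\alpha s}$ for every $\eta>0$. Let $\eta\to0$ and apply Schauder estimates.

Suppose that $v=\text{const}+O_2(r^\beta)$ with $0\le\beta\le1-\alpha$. We know this for $\beta=0$. The $p$-Laplacian does not see the constant, so Taylor expansion of the equation for $G$ gives
$$
\cL(v-\Gamma_1)=O_0(r^{2\beta+\alpha})+O_0(r^{p-\alpha}).
$$
The first error contains the terms quadratic in $(v,g-g_0)$ and the $O(r^2)$ part of the metric. The second comes from $hG^{p-1}$. Hence $v-\Gamma_1=m+O_2(r^{\beta'})$ with $\beta'=\min\{2\beta+\alpha,\,1-\alpha+\sigma\}$, and we may replace $\beta$ by $\min\{\beta',1-\alpha\}$. A bounded number of repetitions gives \eqref{Gexp}. The exponents $\beta'$ stay in a compact subset of $(0,1)$, so the constants are uniform.
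\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{mass}]
Existence is Step \ref{s1}, and uniqueness follows from the comparison principle. The uniform estimate
$$
\big|G_x(\xi)-|\xi-x|^{-\alpha}-m(x)\big|\le C|\xi-x|^{1-\alpha},
$$
together with local $C^1$ compactness and uniqueness, gives the continuity statements.

Let $G$ be the Green function for $h\equiv s$, and let $0<s'<s$. Then $G+c$ is a subsolution for $h\equiv s'$ if $c=((s/s')^{1/(p-1)}-1)\min G$. So $m_{s'}\ge m_s+c$, which gives strict monotonicity and the limit as $s'\to0$.

Finally, take $F(r)=e^{Ar}\chi(r/\rho)$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $W=1+W_F$, extended by $1$ outside $B_{2\rho}$. By \eqref{barrier}, for large $A$ we have $-\Delta_pW\ge0$ in $B_\rho$ and $-\Delta_pW\ge-C_\rho$ elsewhere. So $W$ is a supersolution for $s\ge C_\rho$, and
$$
m_s(x)\le1+C\rho^{1-\alpha}-(2\rho)^{-\alpha}<0
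$$
if $\rho$ is small. Only the geometry of $B_{2\rho}$ has been used.
\end{proof}

Testing \eqref{green} with $u^p/G^{p-1}$ gives the representation
\begin{equation}\label{rep}
\E(u)=\int_\Omega\cP(u,G_x)\,dx\qquad\text{for }0\le u\in W^{1,p}(\Omega).
\end{equation}
This is clear for Lipschitz $u$ vanishing near $x$. The general case follows by density and Hardy's inequality, since $\cP(u,G_x)\le C(|\nabla u|^p+|\xi-x|^{-p}u^p)$. In the same way, $\int|\nabla w|^p=\int\cP(w,\Gamma)$ for $0\le w\in\dot W^{1,p}(\R^N_+)$.

Outside a ball of radius $L$, the integral of $|\nabla U|^p$ decays only like $L^{-\alpha}$. The advantage of \eqref{rep} is that the tail of $\cP$ decays faster than $L^{-1}$, up to the deficit.

\begin{Step}\label{s2}
There are $\eta_0,C>0$ with the following property. Let $0\le w\in\dot W^{1,p}(\R^N_+)$ satisfy
$$
\|w\|_*\ge\tfrac12,\qquad D:=\int_{\R^N_+}|\nabla w|^p-S\|w\|_*^p\le1,\qquad \int_{r>L_0}|\nabla w|^p\le\eta_0 .
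$$
Then, for $L\ge L_0$,
\begin{align}
\int_{r>L}|\nabla w|^p&\le C\big(D+(L_0/L)^{(1+\sigma)p/p_*}\big),\label{tail1}\\
\int_{r>L}\cP(w,\Gamma)\,dz+\int_{|y|>L}w^{p_*}dy&\le C\big(D+(L_0/L)^{1+\sigma}\big).\label{tail2}
\end{align}
\end{Step}

\begin{proof}[Proof of Step \ref{s2}]
Define
$$
I_w(L)=\int_{r>L}|\nabla w|^p,\qquad X_w(L)=\inf_{c\ge0}\int_{r>L}|V(\nabla w)-V(c\nabla\Gamma)|^2\le I_w(L).
$$
Hardy's inequality along rays gives $\int_{r>L}r^{-p}w^p\le CI_w(L)$. By extension and the trace inequality,
\begin{equation}\label{exttrace}
\int_{|y|>L}w^{p_*}dy\le CI_w(L)^{p_*/p}.
\end{equation}
If $w=\Gamma f$, then $T(c\nabla\Gamma,\nabla w-c\nabla\Gamma)-\cP(w,\Gamma)=J_0\cdot\nabla\phi$, where
$$
\phi=\Gamma\big(f^p-c^p-pc^{p-1}(f-c)\big)\ge0 .
$$
For $w$ with bounded support, $\int_{r>L}J_0\cdot\nabla\phi=\alpha^{p-1}L^{1-N}\int_{r=L}\phi\ge0$. By density and \eqref{T},
\begin{equation}\label{PX}
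\int_{r>L}\cP(w,\Gamma)\le CX_w(L).
\end{equation}

\emph{Decay for $p$-harmonic functions.} Let $0\le v\in\dot W^{1,p}(\R^N_+)$, and suppose that its even reflection is $p$-harmonic in $\{r>L\}$. We claim that, for $\Theta\ge1$,
\begin{equation}\label{decay}
I_v(\Theta L)\le C\Theta^{-\alpha}I_v(L),\qquad X_v(\Theta L)\le C\Theta^{-2}X_v(L).
\end{equation}
We work with the reflected function, which tends to $0$ at infinity. We may assume that $L=1$ and $\max_{r=2}v=1$. Harnack's inequality and comparison give $v\asymp\Gamma$ for $r\ge2$. Hence $I_v(1)\ge c$, and $|\nabla v|\le C|\nabla\Gamma|$ for $r\ge3$. The first inequality follows.

Next we show that $v$ is asymptotic to a multiple of $\Gamma$, uniformly in $v$ (compare \cite{KV}). By comparison, $c_+(\rho)=\max_{r=\rho}v/\Gamma$ is nonincreasing and $c_-(\rho)=\min_{r=\rho}v/\Gamma$ is nondecreasing. For $c\asymp1$ and $r\ge3$, the difference $v-c\Gamma$ solves a linear equation in divergence form whose eigenvalues are comparable to $|\nabla\Gamma|^{p-2}$. The linear Harnack inequality, applied to $c_+(\rho)\Gamma-v$ and $v-c_-(\rho)\Gamma$, shows that $c_+-c_-$ shrinks by a fixed factor when $\rho$ is doubled. Let $c_\infty\asymp1$ be the common limit. Since $c_-\le c_\infty\le c_+$,
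\begin{equation}\label{osc}
\max_{r=\rho}|v-c_\infty\Gamma|\le\operatorname*{osc}_{r=\rho}v .
\end{equation}
By interpolation with the $C^{1,\gamma}$ estimate, $|\nabla v-c_\infty\nabla\Gamma|/|\nabla\Gamma|$ is as small as we wish for $r\ge\rho_0$, with $\rho_0$ independent of $v$.

Each angular derivative $\zeta=z_i\p_jv-z_j\p_iv$ has mean zero on spheres. For $r>\rho_0$ it solves the linearized equation $\operatorname{div}(A\nabla\zeta)=0$, where $A$ is relatively close to $|c_\infty\nabla\Gamma|^{p-2}(\mathrm{Id}+(p-2)\theta\otimes\theta)$. Note that $|\nabla\Gamma|^{p-2}\asymp r^{\alpha+2-N}$ and $|\zeta|+r|\nabla\zeta|\le Cr^{-\alpha}$. So $Y(\rho)=\int_{r>\rho}A\nabla\zeta\cdot\nabla\zeta$ is finite. Poincar\'e's inequality on the sphere gives
$$
Y(\rho)=-\int_{r=\rho}\zeta\,A\nabla\zeta\cdot\theta\le(1+\eta)\sqrt{\frac{p-1}{N-1}}\;\frac\rho2\,\big(-Y'(\rho)\big)\le-\frac\rho2\,Y'(\rho),
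$$
where $\eta$ is small if $\rho_0$ is large. Thus $\rho^2Y(\rho)$ is nonincreasing. Since $V(c\nabla\Gamma)$ is radial for every $c$, Caccioppoli's inequality gives
$$
Y(2\rho_0)\le C\int_{\rho_0<r<2\rho_0}\zeta^2\le CX_v(1).
$$
By local boundedness and Poincar\'e's inequality, $\zeta^2\le Cr^{-\alpha}Y(r/2)\le Cr^{-\alpha-2}X_v(1)$ for $r\ge4\rho_0$. Now \eqref{osc} and Schauder estimates give $|\nabla(v-c_\infty\Gamma)|^2\le Cr^{-\alpha-4}X_v(1)$ for $r\ge8\rho_0$. Multiplying by $r^{\alpha+2-N}$ and integrating proves the second inequality in \eqref{decay} for $\Theta\ge8\rho_0$. For smaller $\Theta$ it is trivial.

\emph{Iteration.} Let $v$ minimize $\int|\nabla v|^p$ in $\dot W^{1,p}(\R^N_+)$ subject to $v=w$ in $\{r<L\}$. By \eqref{T}, the sharp trace inequality for $v$, and \eqref{exttrace},
\begin{align*}
\int|V(\nabla w)-V(\nabla v)|^2&\le C\int\big(|\nabla w|^p-|\nabla v|^p\big)\\
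&\le C\big(D+S\|w\|_*^p-S\|v\|_*^p\big)\le C\big(D+I_w(L)^{p_*/p}\big).
\end{align*}
Together with \eqref{decay}, this gives
\begin{align*}
I_w(\Theta L)&\le C\Theta^{-\alpha}I_w(L)+C\big(D+I_w(L)^{p_*/p}\big),\\
X_w(\Theta L)&\le C\Theta^{-2}X_w(L)+C\big(D+I_w(L)^{p_*/p}\big).
\end{align*}
Let $\alpha'=(1+\sigma)p/p_*$, which is less than $\alpha$. Fix $\Theta$ so that $C\Theta^{-\alpha}\le\frac14\Theta^{-\alpha'}$ and $C\Theta^{-2}\le\frac12\Theta^{-1-\sigma}$. For small $\eta_0$, the first line becomes $I_w(\Theta L)\le\frac12\Theta^{-\alpha'}I_w(L)+CD$, and iterating it gives \eqref{tail1}. Iterating the second line then gives $X_w(L)\le C(D+(L_0/L)^{1+\sigma})$. With \eqref{exttrace} and \eqref{PX}, this is \eqref{tail2}.
\end{proof}

We now consider sequences. In family (I) the potential is fixed. In family (II) we assume that $p=p_k\to p_0$; we omit the index from quantities depending on $p$, and limits refer to the limiting exponent.

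We call $u_k\ge0$ a \emph{bubbling sequence}, with centres $x_k\in\p\Omega$ and scales $\e=\e_k\to0$, if $\|u_k\|_*\to1$, $\E(u_k)\to S$, and the functions
$$
v_k(z)=\e^{\frac{N-p}p}u_k(\Phi_{x_k}(\e z))
$$
converge almost everywhere to $\bar U=b^{-1/p_*}U$, together with their gradients and traces. For such a sequence put $m_k=m(x_k)$, $H_k=H(x_k)$ and
\begin{gather*}
G_k(z)=\e^\alpha G_{x_k}(\Phi_{x_k}(\e z)),\qquad g^{(k)}(z)=g(\e z),\qquad f_k=v_k/G_k,\\
\tau_k(r)=|m_k|(\e r)^\alpha+\e r,\qquad \tau_k=\tau_k(1).
\end{gather*}
Let $e_k\,dz$ and $d_k\,dy$ be the measures $\cP(u_k,G_{x_k})\,dx$ and $u_k^{p_*}dS$ in the variable $z$. Their flat counterparts are $e_k^0=\cP(\Gamma f_k,\Gamma)$ and $d_k^0=(\Gamma f_k)^{p_*}$.

By Step \ref{s1}, the relative differences between $(G_k,\nabla G_k,g^{(k)})$ and $(\Gamma,\nabla\Gamma,g_0)$ are $O(\tau_k(r))$. So \eqref{T} and \eqref{picone} give, for small $\delta$ and $r<\delta/\e$,
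\begin{equation}\label{pert}
|e_k-e_k^0|\le C\tau_k(r)e_k^0,\qquad |d_k-d_k^0|\le C\tau_k(r)d_k^0,\qquad C\tau_k(r)\le C'\delta^\alpha\le\tfrac12 .
\end{equation}
The densities $e_k$ and $d_k$ are nonnegative and converge almost everywhere to $\cP(\bar U,\Gamma)$ and $\bar U^{p_*}$, whose integrals are $S$ and $1$. By \eqref{rep} and Scheff\'e's lemma, they converge in $L^1$. By \eqref{pert}, so do $e_k^0$ and $d_k^0$, restricted to $r<\delta/\e$. Set
$$
\cA_k(L)=\int_{r<L}(e_k-e_k^0)\,dz,\qquad \cB_k(L)=\int_{|y|<L}(d_k-d_k^0)\,dy .
$$

\begin{Step}\label{s3}
For a bubbling sequence and every $L\ge1$,
$$
\limsup_{k\to\infty}\frac1{\tau_k}\Big|\cA_k(L)-\frac p{p_*}S\cB_k(L)-S\big(-c_1m_k\e^\alpha+c_2H_k\e\big)\Big|\le CL^{-\alpha}.
$$
\end{Step}

\begin{proof}[Proof of Step \ref{s3}]
Pass to a subsequence along which $m_k\e^\alpha/\tau_k\to a_1$, $\e/\tau_k\to a_2$, and the pairs $(\Gamma_1,g_1)$ at $x_k$ converge. By \eqref{Gexp}, locally in $C^1$ away from the origin,
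$$
\tau_k^{-1}\big(G_k-\Gamma,\ g^{(k)}-g_0\big)\to(\psi,\dot g):=a_1(1,0)+a_2\lim(\Gamma_1,g_1).
$$
Let $f=U/\Gamma$. By \eqref{picone}, \eqref{pert} and dominated convergence with $L^1$-convergent majorants, $\tau_k^{-1}(\cA_k(L)-\frac p{p_*}S\cB_k(L))$ tends to $b^{-p/p_*}\Lambda(L)$, where
\begin{align*}
\Lambda(L)={}&\int_{r<L}\Big(M+p|\nabla U|^{p-2}\nabla U\cdot\nabla(\psi f)-J_0\cdot\nabla(\psi f^p)-\dot J\cdot\nabla(\Gamma f^p)\Big)dz\\
&-p\alpha^{p-1}\int_{|y|<L}U^{p_*-1}\psi f\,dy .
\end{align*}
Here $\dot J$ and $M$ are the derivatives of $J[G,g]$ and $\sqrt{\det g}\,|\nabla U|_g^p$ at $(\Gamma,g_0)$ in the direction $(\psi,\dot g)$. For $r\ge1$ we have $|f-1|+r|\nabla f|\le C/r$, and therefore
\begin{equation}\label{Utail}
\cP(U,\Gamma)\le Cr^{-N-\alpha-2},\qquad U^{p_*}\le r^{-N-\alpha}.
\end{equation}
By \eqref{pert}, the two integrands of $\Lambda$ are at most $Cr$ times these quantities. Hence $\Lambda(L)=\Lambda(\infty)+O(L^{-\alpha})$ with $\Lambda(\infty)$ finite.

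It remains to compute $\Lambda(\infty)$, which is linear in $(\psi,\dot g)$. The fields $|\nabla U|^{p-2}\nabla U$, $J_0$ and $\dot J$ are divergence free, and the last two are tangent to $\{t=0\}$. We integrate by parts. The terms on $\{t=0\}$ cancel by \eqref{U}, and the origin contributes nothing because $f=O(r^\alpha)$. So
\begin{equation}\label{Lam}
\Lambda(L)=\int_{r<L}M\,dz+\int_{r=L}\big(p\psi f|\nabla U|^{p-2}\nabla U-\psi f^pJ_0-\Gamma f^p\dot J\big)\cdot\theta .
\end{equation}

In the direction $(1,0)$, both $M$ and $\dot J$ vanish, and
$$
\Lambda(\infty)=-(p-1)\alpha^{p-1}\frac{\omega_{N-1}}2=-c_1\alpha^{p-1}b .
$$

In family (I) and the direction $(\Gamma_1,g_1)$,
$$
M=t\Big(p|\nabla U|^{p-2}\sum_i\kappa_i(\p_iU)^2-(N-1)H|\nabla U|^p\Big).
$$
Since $\int y_i^2(1+|y|^2)^{-(N+\alpha+2)/2}dy=b/(N+\alpha)$, we get
$$
\int_{\R^{N-1}}M\,dy=-(N-p)\alpha^pbH\,\frac t{(1+t)^{1+\alpha}} .
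$$
Also,
$$
\int_0^L\frac{t\,dt}{(1+t)^{1+\alpha}}=\frac{L^{1-\alpha}}{1-\alpha}-\frac1{\alpha(1-\alpha)}+O(L^{-\alpha}).
$$
Up to $O(r^{-N-\alpha})$, the function $M$ is homogeneous of degree $1-N-\alpha$ and bounded by $Ctr^{-N-\alpha}$. So its integral over $\{t<L<r\}$ has the form $\text{const}\cdot L^{1-\alpha}+O(L^{-\alpha})$. By homogeneity, so does the surface term in \eqref{Lam}. Therefore
$$
\Lambda(L)=\text{const}\cdot L^{1-\alpha}+\frac{N-p}{1-\alpha}H\alpha^{p-1}b+O(L^{-\alpha}).
$$
The constant vanishes because $\Lambda(\infty)$ is finite. Thus $\Lambda(\infty)=c_2H\alpha^{p-1}b$. Since $S=\alpha^{p-1}b^{1-p/p_*}$, this proves the claim for family (I).

In family (II), $\ell\to0$ and $\alpha\to1$, so $\lim(\Gamma_1,g_1)=(\lim\overline\Gamma_1)\,(1,0)$. Moreover $b$, which is the integral of $\theta_N^\alpha$ over the half-sphere, tends to $\omega_{N-2}/(N-1)$. So \eqref{mean} gives
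\begin{equation}\label{match}
-c_1\overline\Gamma_1=c_2H_k+o(1),
\end{equation}
and the claim follows from the computation in the direction $(1,0)$.
\end{proof}

\begin{Step}\label{s4}
Every bubbling sequence satisfies
\begin{equation}\label{lower}
K_pQ(u_k)\ge1-c_1m_k\e^\alpha+c_2H_k\e+o(\tau_k).
\end{equation}
For any centres $x_k$ and scales $\e_k\to0$, there is a bubbling sequence for which equality holds.
\end{Step}

\begin{proof}[Proof of Step \ref{s4}]
\emph{Equality.} Let $f=U/\Gamma$, and let $\chi$ be a cut-off equal to $1$ on $B_\delta$ and to $0$ outside $B_{2\delta}$. Take
$$
u_k=b^{-1/p_*}\e^{\alpha/p}\,G_{x_k}\Big(1+\chi\cdot\big(f(\Phi_{x_k}^{-1}/\e)-1\big)\Big).
$$
The density $\cP(u_k,G_{x_k})$ vanishes outside $B_{2\delta}$ and is $O(\e^{2+\alpha})$ on $B_{2\delta}\setminus B_\delta$. By \eqref{rep} and \eqref{Utail},
$$
\E(u_k)=S+\cA_k(\delta/\e)+O(\e^{2+\alpha}),\qquad \|u_k\|_*^{p_*}=1+\cB_k(\delta/\e)+O(\e^{1+\alpha}).
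$$
By \eqref{pert} and \eqref{Utail}, $\cA_k(\delta/\e)$ and $\cB_k(\delta/\e)$ are $O(\tau_k)$, and differ from $\cA_k(L)$ and $\cB_k(L)$ by $O(L^{-\alpha}\tau_k)$. Step \ref{s3} gives equality in \eqref{lower}.

\emph{The inequality.} We may assume that $\|u_k\|_*=1$. Fix a small $\delta$ and a large integer $n$. The constants $C$ below do not depend on $\delta$, $n$ or $L$. Let $\mu_k=\cP(u_k,G_{x_k})\,dx$ and $\delta'=2^{-n}\delta$. Choose $\rho=\rho_k\in\{2^{-j}\delta:0\le j<n\}$ such that
$$
\mu_k(B_\rho\setminus B_{\rho/2})\le\tfrac1n\,\mu_k(\Omega\setminus B_{\delta'}),
$$
and put $Z_k=\mu_k(\Omega\setminus B_\rho)$. All these measures tend to $0$, by the $L^1$ convergence of $e_k$.

We first transplant $u_k$ to the half-space. Keep $f_k$ on $\{r\le\rho/\e\}$, and extend it to $\tilde f_k$ by repeatedly reflecting the half-annulus $\{\rho/2\e<r<\rho/\e\}$ in the variable $\ln r$. Let $w_k=\Gamma\tilde f_k$. By \eqref{T},
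$$
\cP(w_k,\Gamma)\asymp r^{-N-\alpha}\big(\tilde f_k+r|\nabla\tilde f_k|\big)^{p-2}\big(r|\nabla\tilde f_k|\big)^2 .
$$
The reflections preserve $r|\nabla\tilde f_k|$ and $r^{-N}dz$, so the $j$-th copy of the annulus carries a factor comparable to $2^{-j\alpha}$. The same is true of $|\nabla w_k|^p+r^{-p}w_k^p$. Hence $w_k\in\dot W^{1,p}(\R^N_+)$, and
\begin{equation}\label{ext}
\int_{r>\rho/\e}\cP(w_k,\Gamma)\le\frac Cn\,\mu_k(\Omega\setminus B_{\delta'}).
\end{equation}
It follows that $\int|\nabla w_k|^p=\int\cP(w_k,\Gamma)\to S$. By Fatou's lemma and the trace inequality, $\|w_k\|_*\to1$, so the deficit $D_k\ge0$ of $w_k$ tends to $0$. By Scheff\'e's lemma, $|\nabla w_k|^p$ converges in $L^1$. Thus Step \ref{s2} applies for large $k$, with $L_0$ depending only on $\bar U$. We use it to bound three errors.

First, \eqref{tail2} and \eqref{pert} give $\mu_k(\Omega\setminus B_{\delta'})\le Z_k+CD_k+o(\e)$. By \eqref{rep} and \eqref{ext},
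\begin{equation}\label{num}
\E(u_k)\ge S\|w_k\|_*^p+\cA_k(\rho/\e)+(1-C/n)(D_k+Z_k)-o(\e).
\end{equation}

Second, let $\chi$ be a cut-off vanishing on $B_{\rho/2}$ and equal to $1$ outside $B_\rho$. By \eqref{rep} and Hardy's inequality,
$$
\E(\chi u_k)\le Z_k+C\int_{B_\rho\setminus B_{\rho/2}}\big(|\nabla u_k|^p+\rho^{-p}u_k^p\big)\le Z_k+C\int_{r>\rho/2\e}|\nabla w_k|^p .
$$
So \eqref{tail1} gives
$$
\int_{\p\Omega\setminus\overline{B_\rho}}u_k^{p_*}\,dS\le C\E(\chi u_k)^{p_*/p}=o(D_k+Z_k+\e).
$$
Consequently $1\le\|w_k\|_*^{p_*}+\cB_k(\rho/\e)+o(D_k+Z_k+\e)$. By concavity of $s\mapsto s^{p/p_*}$,
\begin{equation}\label{den}
1\le\|w_k\|_*^p+\Big(\frac p{p_*}+o(1)\Big)\cB_k(\rho/\e)+o(D_k+Z_k+\e).
\end{equation}

Third, fix $L\ge\max\{1,L_0\}$. Summing \eqref{pert} over dyadic annuli and using \eqref{tail2},
\begin{align*}
|\cA_k(\rho/\e)-\cA_k(L)|&+|\cB_k(\rho/\e)-\cB_k(L)|\\
&\le C\sum_{j\ge0,\ 2^jL\le\delta/\e}\tau_k(2^jL)\big(D_k+(2^jL)^{-1-\sigma}\big)\\
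&\le C\delta^\alpha D_k+CL^{-\sigma}\tau_k .
\end{align*}

Combining this with \eqref{num} and \eqref{den}, we obtain
\begin{align*}
Q(u_k)-S\ge{}&\cA_k(L)-\frac p{p_*}S\cB_k(L)-CL^{-\sigma}\tau_k-o(\tau_k)\\
&+\big(1-C/n-C\delta^\alpha-o(1)\big)(D_k+Z_k).
\end{align*}
For small $\delta$ and large $n$, the last term is nonnegative. Apply Step \ref{s3} and let $L\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(ii)]
If $x$ is a good point, the equality case of Step \ref{s4} with $x_k=x$ gives $Q(u_k)<S$ for large $k$. After normalization, this sequence concentrates at $x$. A diagonal argument covers limits of good points.

Conversely, let $u_k$ concentrate at $x$ with $Q(u_k)<S$. We may assume that $u_k\ge0$. By Section \ref{cc}, along a subsequence $u_k\rightharpoonup0$ and $|\nabla u_k|^pdx\rightharpoonup S\delta_x$. Cut off near $x$ and read in the chart $\Phi_x$, the sequence is therefore minimizing for the half-space inequality. So there are $y_k$ and $\e_k$ such that, after translation by $y_k$ and dilation by $\e_k$, a subsequence converges to $\bar U$ in $\dot W^{1,p}(\R^N_+)$. Concentration forces $y_k\to0$ and $\e_k\to0$.

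Let $x_k=\Phi_x(y_k,0)$. Along a subsequence, the rescaled transition maps between $\Phi_{x_k}$ and $\Phi_x$ converge locally in $C^1$ to an orthogonal map fixing $e_N$. Hence a further subsequence of $u_k$ is a bubbling sequence with centres $x_k\to x$, and \eqref{lower} gives
$$
0>-c_1m_k\e^\alpha+c_2H_k\e+o\big(|m_k|\e^\alpha+\e\big).
$$
Suppose that $x$ is not in the closure of the set of good points. Then $m_k\le0$ for large $k$. Moreover, either $m(x)<0$, or $m(x)=0$ and $H(x)>0$. In both cases the right-hand side is eventually positive, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{iff}}

\subsection{The mass of large domains}
Take any sequence in family (II) with $p_k\to p_0$, and any boundary points $x_k$. We claim that
\begin{equation}\label{masslimit}
m_k+\overline\Gamma_1\to-a_N .
\end{equation}
The Fermi charts extend to radius $cR_k\to\infty$, and the metrics converge locally smoothly to $g_0$. By Step \ref{s1}, a subsequence of $G_{x_k}\circ\Phi_{x_k}$ converges locally in $C^1$ away from the origin. The even reflection $G$ of the limit is a positive solution of $\Delta_{p_0}G=G^{p_0-1}$ in $\R^N\setminus\{0\}$. It is bounded at infinity, and \eqref{Gexp} gives
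$$
G=r^{-1}+\lim(m_k+\overline\Gamma_1)+O(r^{1/4})\qquad\text{as }r\to0 .
$$

Let $q=p_0/(p_0-1)$. Positive multiples of $A+|\cdot-z|^q$ are supersolutions if $A=A(N)$ is large. Comparison on the ball of centre $z$ and radius $|z|/2$ gives $G(z)\le C|z|^{-q}$ for large $|z|$. If $\tilde G$ is another positive solution that vanishes at infinity and has $r\tilde G\to1$ at $0$, comparison gives $G\le(1+\eta)\tilde G+\eta$ for every $\eta>0$, and vice versa. So $G=G_\infty$ is unique, and hence radial.

The flux $-r^{N-1}|G'|^{p_0-2}G'$ decreases strictly from the value $1$ at $r=0$. Therefore $r^{-1}-G$ decreases strictly to $0$, and $a_N>0$. This proves \eqref{masslimit}.

Now take $R=a/(2p-N-1)$ with $a>0$ fixed. By \eqref{mean} and \eqref{masslimit}, as $p\downarrow p_0$ the maximum of the mass of $R\Omega$ tends to
$$
-a_N+\frac{\omega_{N-2}}{a\,\omega_{N-1}}\max_{\p\Omega}H .
$$
Since $\max_{\p\Omega}H>0$, this proves \eqref{R0}.

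\subsection{Necessity of a good point}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are already known. Suppose that (d)$\Rightarrow$(a) fails along a sequence $p_k\downarrow p_0$. Then there are $R_k\ge R_0(p_k,\Omega)$ and extremals $u_k\ge0$ on $R_k\Omega$ with $\|u_k\|_*=1$ and $\lambda_k=\E(u_k)\le S$. By \eqref{R0}, these data belong to family (II) for a suitable $c_0$. The extremals solve
$$
\Delta_pu_k=u_k^{p-1}\ \text{ in }R_k\Omega,\qquad |\nabla u_k|^{p-2}\p_\nu u_k=\lambda_ku_k^{p_*-1}\ \text{ on }\p(R_k\Omega).
$$
Weak solutions of this problem are bounded \cite{MW}, and hence of class $C^{1,\gamma}$. Since $\Delta_pu_k\ge0$, the maximum of $u_k$ is attained at a boundary point $x_k$. Define $\e_k$ by $\e_k^{(N-p)/p}u_k(x_k)=b^{-1/p_*}$.

On $R\Omega$ with $R\ge1$, the $W^{1,p}$ norm controls the $L^{Np/(N-p)}$ norm and the boundary $L^p$ norm, uniformly in $R$. The first bound follows by scaling. The second follows from the divergence theorem applied to $|u|^pX(\cdot/R)$, where $X$ extends the normal of $\p\Omega$. Thus
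$$
1\le u_k(x_k)^{p_*-p}\int_{\p(R_k\Omega)}u_k^p\,dS\le Cu_k(x_k)^{p_*-p},
$$
and $\e_k$ is bounded.

Along a subsequence, $\e_k\to\e_\infty$, $\lambda_k\to\lambda_\infty\le S$, and the rescaled functions $v_k$ converge locally in $C^1$ to some $v\in\dot W^{1,p_0}(\R^N_+)$. The limit satisfies $v(0)=\max v=b^{-1/p_*}$ and $0<\|v\|_*\le1$. Testing the limit equation with $v$, we get, for $p=p_0$,
$$
S\|v\|_*^p\le\int_{\R^N_+}|\nabla v|^p\le\int_{\R^N_+}|\nabla v|^p+(\e_\infty v)^p=\lambda_\infty\|v\|_*^{p_*}\le S\|v\|_*^p .
$$
Hence $\e_\infty=0$, $\lambda_\infty=S$, $\|v\|_*=1$, and $v$ is an extremal. The normalization at $0$ forces $v=\bar U$. So $u_k$ is a bubbling sequence.

Since $R_k\ge R_0$, we have $-C\le m_k\le0$. By \eqref{match} and \eqref{masslimit}, $c_2H_k=c_1(m_k+a_N)+o(1)$. Therefore \eqref{lower} becomes
$$
0\ge K_p\lambda_k-1\ge c_1\big(|m_k|(\e^\alpha-\e)+a_N\e\big)+o(\tau_k).
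$$
But $\tau_k=|m_k|(\e^\alpha-\e)+(|m_k|+1)\e$, so the right-hand side is positive for large $k$. This contradiction completes the proof. \qed

\end{document}
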